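\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The dual Cheeger constant and cuts]{The dual Cheeger constant, cuts and spectra of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main theorems of Bauer, Hua and
Jost on the normalized Laplace operator of an infinite graph: the
sharp dual Cheeger inequality, and the characterization of the
graphs whose essential spectrum is the single point $1$. Both follow
from one elementary estimate for the edges crossing a cut. The first
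is obtained by cutting according to the sign of a function, the
second by cutting at random.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Isoperimetric constants give access to the spectrum of a Laplace
operator through quantities that involve only sets and their
boundaries. On graphs, as on manifolds, the Cheeger constant $h$
plays this role for the bottom of the spectrum, see
\cite{Dodziuk84, DodziukKarp}. The spectrum of the normalized Laplace
operator $\Delta$ of a graph also has an upper end, and this end
reacts to subgraphs that are nearly bipartite. Their presence is
measured by the dual Cheeger constant $\bar h$ of Bauer and Jost
\cite{BauerJost}, or equivalently by Trevisan's bipartiteness ratio
$1-\bar h$, see \cite{Trevisan}.

Bauer, Hua and Jost \cite{BHJ} developed this theory for infinite
graphs. Our purpose is to simplify the proofs of their two main
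results. The first concerns the top $\overline\lambda(\Omega)$ of the
Dirichlet spectrum of a set of vertices $\Omega$. All definitions are
recalled in Section \ref{Preliminaries}.

\begin{theo}[see Theorem \ref{dual}]\label{intro1}
For every finite or infinite set $\Omega$ of at least two vertices,
$$2\bar h(\Omega)+h(\Omega)\leq\overline\lambda(\Omega)\leq
1+\sqrt{1-(1-\bar h(\Omega))^2}.$$
\end{theo}

The second concerns the limits $h_\infty$ and $\bar h_\infty$ of the
two constants outside larger and larger finite sets.

\begin{theo}[see Theorem \ref{infinity}]\label{intro2}
On an infinite graph without self-loops, the three conditions
$\bar h_\infty=0$, $h_\infty=1$ and $\sigma^{\ess}(\Delta)=\{1\}$ are
equivalent.
\end{theo}

Let us recall how these results have been proved. The difficult part
of Theorem \ref{intro1} is the upper bound. In \cite{BauerJost, BHJ}
one passes to the operator $2I-\Delta$ and, following Desai and Rao
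\cite{DesaiRao}, builds a new graph by duplicating the support of an
eigenfunction and rerouting the edges whose endpoints have the same
sign. One then applies the sharp form of the Cheeger inequality to the
new graph and translates its isoperimetric ratio back into $\bar h$.
Infinite sets are reached by exhaustion. The same construction is used
in the streamlined account of Liu \cite{Liu} and in \cite{Muranova}.
Trevisan's rounding argument \cite{Trevisan}, see also \cite{AtayLiu},
needs no new graph, but its conclusion is the weaker bound
$2-\frac12(1-\bar h)^2$. As $\bar h\to0$ this tends to $\frac32$ rather
than to $1$, and that is the regime of Theorem \ref{intro2}. The proof
of Theorem \ref{intro2} in \cite{BHJ} is separate from that of Theorem
\ref{intro1}. It compares $\bar h$ with $1-h$ by improving a partition
one vertex at a time, and then quotes Fujiwara's theorem
\cite{Fujiwara}, which rests on the sharp Cheeger inequality, for the
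equivalence of the last two conditions.

In Section \ref{SectionDual} we replace these arguments by a single
estimate, Lemma \ref{cut}. We keep only the edges that cross a cut, and
on each of them we write $|f(x)f(y)|$ as the product of the smaller and
the larger of the two factors. The sum of the squares of the smaller
factors is controlled by the definition of $\bar h$, the two sums
of squares together are controlled by the norm of $f$, and the
Cauchy-Schwarz inequality gives the sharp constant at once. For the cut
$\{f>0\}$, $\{f<0\}$ this is the upper bound in Theorem \ref{intro1}.
In Section \ref{SectionEss} we average the same estimate over all cuts
and obtain Theorem \ref{intro2}, including Fujiwara's equivalence.
Neither an auxiliary graph nor the Cheeger inequality is needed, and
self-loops and infinite sets require no separate treatment in Theorem
\ref{intro1}. We quote only textbook facts on bounded self-adjoint
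operators. The further results of \cite{BHJ}, on eigenvalue comparison,
volume growth and quasi-transitive graphs, are not discussed here.

The ingredients have a history of their own. The level sets in our
proof of Theorem \ref{intro1} are those of \cite{Trevisan, BauerJost}.
Integrating the minimum of two endpoint values over level sets is a
variant of the co-area formula, and it appears in Charikar's work on
densest subgraphs \cite{Charikar}. The expression $2\sqrt{a(1-a)}$ in
the proof of Lemma \ref{cut} is a relative of Hayes' bound
$2\sqrt{d(D-d)}$ for the spectral radius of a graph with maximal degree
$D\geq 2d$ that can be oriented with indegrees at most $d$, see
\cite{Hayes, DvorakMohar}. In our case the function itself orients the
edges. Averaging over cuts is the classical argument of Erd\H{o}s that
some cut contains half of the edges, see \cite{AlonSpencer}, and the
approach to Fujiwara's theorem through the norm of the transition
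operator is that of Keller \cite{Keller}. What we have not found in the
literature is the direct proof of Lemma \ref{cut} and the derivation of
both theorems from it.

\section{Preliminaries}\label{Preliminaries}

Throughout, $\Gamma=(V,E)$ is an infinite, connected, locally finite
graph with weights $\mu_{xy}=\mu_{yx}\geq0$, which are positive exactly
on the edges. Self-loops are permitted unless we say otherwise. We put
$\mu(x)=\sum_y\mu_{xy}$ and, for finite $U\subset V$ and $W\subset V$,
$$\vol(U)=\sum_{x\in U}\mu(x),\qquad
|E(U,W)|=\sum_{x\in U,\,y\in W}\mu_{xy},\qquad
|\partial U|=|E(U,V\setminus U)|.$$
The space $\ell^2(V,\mu)$ of real functions carries the inner product
$(f,g)_\mu=\sum_x\mu(x)f(x)g(x)$ and the norm $\|\cdot\|$. The
normalized Laplace operator is $\Delta=I-P$, where
$$Pf(x)=\frac1{\mu(x)}\sum_{y}\mu_{xy}f(y),\qquad\text{so that}\qquad
(Pf,f)_\mu=\sum_{x,y}\mu_{xy}f(x)f(y).$$
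The transition operator $P$ is self-adjoint and $\|P\|\leq1$.

From now on $\Omega\subset V$ is any set with at least two elements. It
may be infinite or disconnected. We regard $\ell^2(\Omega,\mu)$ as the
subspace of functions vanishing outside $\Omega$, and write $\Pi_\Omega$
for the orthogonal projection onto it. For an operator $T$ on
$\ell^2(V,\mu)$ let $T_\Omega$ be the restriction of $\Pi_\Omega T$ to
$\ell^2(\Omega,\mu)$. Thus $\Delta_\Omega$ is the Dirichlet Laplace
operator, and we set $\overline\lambda(\Omega)=\sup\sigma(\Delta_\Omega)$.
The space $C_0(\Omega)$ of functions with finite support in $\Omega$ is
dense in $\ell^2(\Omega,\mu)$. Hence
\begin{equation}\label{Rayleigh}
\overline\lambda(\Omega)=\sup_f\big(1-(Pf,f)_\mu\big),\qquad
\|P_\Omega\|=\sup_f|(Pf,f)_\mu|,
\end{equation}
where $f$ runs over the functions in $C_0(\Omega)$ with $\|f\|=1$.

\begin{defi}
The Cheeger constant and the dual Cheeger constant of $\Omega$ are
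$$h(\Omega)=\inf_{U}\frac{|\partial U|}{\vol(U)},\qquad
\bar h(\Omega)=\sup_{V_1,V_2}\frac{2|E(V_1,V_2)|}{\vol(V_1\cup V_2)},$$
where $U,V_1,V_2$ are finite nonempty subsets of $\Omega$ and
$V_1\cap V_2=\emptyset$.
\end{defi}

For infinite $\Omega$ these numbers are clearly the limits along an
exhaustion by finite sets, which is how they are used in \cite{BHJ}.
If $V_1,V_2$ are disjoint subsets of a finite set $U\subset\Omega$, then
\begin{equation}\label{density}
2|E(V_1,V_2)|\leq\bar h(\Omega)\,\vol(U),
\end{equation}
also when $V_1$ or $V_2$ is empty. Moreover
$$2|E(V_1,V_2)|\leq|E(U,U)|=\vol(U)-|\partial U|=(P\one_U,\one_U)_\mu .$$
Dividing by $\vol(U)=\|\one_U\|^2$ and taking suprema, we get
\begin{equation}\label{easy}
0\leq\bar h(\Omega)\leq1-h(\Omega)\leq\|P_\Omega\|\leq1.
\end{equation}

\section{The dual Cheeger estimate and the top of the spectrum}\label{SectionDual}

The following lemma is the key step for both theorems.

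\begin{lemma}[Cut estimate]\label{cut}
Let $X,Y\subset\Omega$ be finite and disjoint, and let
$f\in C_0(\Omega)$ with $\|f\|=1$. Then
$$2\sum_{x\in X,\,y\in Y}\mu_{xy}|f(x)f(y)|\leq\sqrt{1-(1-\bar h(\Omega))^2}.$$
\end{lemma}

\begin{proof}
With all sums taken over $x\in X$ and $y\in Y$, put
$$a=\sum\mu_{xy}\min\{f(x)^2,f(y)^2\},\qquad
b=\sum\mu_{xy}\max\{f(x)^2,f(y)^2\}.$$
Since $X$ and $Y$ are disjoint,
$$a+b=\sum\mu_{xy}\big(f(x)^2+f(y)^2\big)\leq\|f\|^2=1.$$
The minimum of $f(x)^2$ and $f(y)^2$ exceeds $t\geq 0$ exactly when $x$
and $y$ both lie in $U_t=\{f^2>t\}$. Therefore \eqref{density} gives
$$2a=\int_0^\infty2|E(X\cap U_t,Y\cap U_t)|\,dt
\leq\bar h(\Omega)\int_0^\infty\vol(U_t)\,dt=\bar h(\Omega).$$
The product of two numbers is their minimum times their maximum. So, by
the Cauchy-Schwarz inequality,
$$2\sum\mu_{xy}|f(x)f(y)|\leq2\sqrt{ab}\leq2\sqrt{a(1-a)}=\sqrt{1-(1-2a)^2},$$
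and the claim follows from $2a\leq\bar h(\Omega)\leq1$.
\end{proof}

\begin{theo}[Dual Cheeger inequality, cf. \cite{BHJ}]\label{dual}
For every $\Omega\subset V$ with at least two elements,
\begin{equation}\label{dualineq}
2\bar h(\Omega)+h(\Omega)\leq\overline\lambda(\Omega)\leq
1+\sqrt{1-(1-\bar h(\Omega))^2}.
\end{equation}
\end{theo}

\begin{proof}
Let $f\in C_0(\Omega)$ with $\|f\|=1$, and take $X=\{f>0\}$ and
$Y=\{f<0\}$. Only pairs with opposite signs contribute positively to
$-(Pf,f)_\mu$, so
$$-(Pf,f)_\mu\leq2\sum_{x\in X,\,y\in Y}\mu_{xy}|f(x)f(y)|.$$
The upper bound now follows from Lemma \ref{cut} and \eqref{Rayleigh}.

For the lower bound we use the same test function as \cite{BHJ}. Let
$V_1,V_2\subset\Omega$ be finite, nonempty and disjoint, $U=V_1\cup V_2$
and $g=\one_{V_1}-\one_{V_2}$. Then $\|g\|^2=\vol(U)$ and
$(Pg,g)_\mu=|E(U,U)|-4|E(V_1,V_2)|$. Hence
$$\overline\lambda(\Omega)\geq\frac{(\Delta g,g)_\mu}{\|g\|^2}
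=\frac{4|E(V_1,V_2)|+|\partial U|}{\vol(U)}
\geq2\,\frac{2|E(V_1,V_2)|}{\vol(U)}+h(\Omega),$$
and we take the supremum over $V_1,V_2$.
\end{proof}

\begin{rem}
\begin{itemize}
\item[$(i)$] For finite $\Omega$, for $\Omega=V$, and for $\Omega$ the
complement of a finite set, Theorem \ref{dual} gives Theorem 4.5,
Theorem 7.1 and Lemma 7.3 of \cite{BHJ}, respectively. We use the
numbering of the arXiv version.
\item[$(ii)$] The upper bound is attained on the unweighted $d$-regular
tree, $d\geq2$. There $n$ vertices span at most $n-1$ edges, with
equality for subtrees. Since subtrees are bipartite,
$\bar h(V)=\frac2d$. The bound becomes $1+\frac{2\sqrt{d-1}}{d}$, which
is the top of the spectrum by \cite{Kesten}.
\end{itemize}
\end{rem}

\section{The essential spectrum of $\Delta$}\label{SectionEss}

In the previous section the cut was dictated by the signs of $f$. If we
choose it at random instead, Lemma \ref{cut} controls both ends of the
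spectrum.

\begin{lemma}\label{norm}
If $\Gamma$ has no self-loops, then
\begin{equation}\label{chain}
\bar h(\Omega)\leq1-h(\Omega)\leq\|P_\Omega\|\leq2\sqrt{1-(1-\bar h(\Omega))^2}.
\end{equation}
\end{lemma}

\begin{proof}
In view of \eqref{easy}, only the last inequality needs a proof. Let
$f\in C_0(\Omega)$ with $\|f\|=1$. Put each vertex of the support of $f$
into $X$ or into $Y$, independently and with equal probabilities. For
distinct vertices $x,y$ of the support, the event
$\{x\in X,\ y\in Y\}$ has probability $\frac14$. As there are no
self-loops,
$$|(Pf,f)_\mu|\leq\sum_{x\neq y}\mu_{xy}|f(x)f(y)|
=4\,\mathbb E\sum_{x\in X,\,y\in Y}\mu_{xy}|f(x)f(y)|.$$
Now apply Lemma \ref{cut} and \eqref{Rayleigh}.
\end{proof}

It remains to move $\Omega$ to infinity. We write $K\uparrow V$ for an
increasing sequence of finite sets with union $V$.

\begin{defi}[cf. \cite{Fujiwara, BHJ}]
The constants at infinity are the monotone limits
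$$h_\infty=\lim_{K\uparrow V}h(V\setminus K),\qquad
\bar h_\infty=\lim_{K\uparrow V}\bar h(V\setminus K).$$
\end{defi}

The essential spectrum $\sigma^{\ess}(T)$ of a bounded self-adjoint
operator $T$ is what remains of $\sigma(T)$ after removing the isolated
eigenvalues of finite multiplicity. In infinite dimensions it is compact
and nonempty. By Weyl's theorem it does not change when a self-adjoint
operator of finite rank is added to $T$, see
\cite[Section XIII.4]{ReedSimon}. The next lemma is a standard
consequence, of a type going back to Persson \cite{Persson}, see also
\cite{Fujiwara, Keller}. It involves no geometry, and we prove it to
keep the paper self-contained.

\begin{lemma}\label{Persson}
For every bounded self-adjoint operator $T$ on $\ell^2(V,\mu)$,
$$\lim_{K\uparrow V}\sup\sigma(T_{V\setminus K})=\sup\sigma^{\ess}(T).$$
\end{lemma}

\begin{proof}
Let $s=\sup\sigma^{\ess}(T)$. The operator $T$ differs by finite rank
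from $0\oplus T_{V\setminus K}$, whose first summand acts on the finite
dimensional space $\ell^2(K,\mu)$. Hence $T_{V\setminus K}$ and $T$ have
the same essential spectrum, and $\sup\sigma(T_{V\setminus K})\geq s$.

Conversely, let $s'>s$. Above $s'$ the spectrum of $T$ consists of
finitely many eigenvalues $\lambda_i$, counted with multiplicity, with
orthonormal eigenfunctions $\phi_i$. For
$f\in\ell^2(V\setminus K,\mu)$ with $\|f\|=1$, the spectral theorem gives
$$(Tf,f)_\mu\leq s'+\sum_i(\lambda_i-s')(f,\phi_i)_\mu^2
\leq s'+\sum_i(\lambda_i-s')\|\Pi_{V\setminus K}\phi_i\|^2.$$
The right-hand side does not depend on $f$ and tends to $s'$ as
$K\uparrow V$. Since $s'>s$ was arbitrary, the lemma follows.
\end{proof}

\begin{theo}[cf. \cite{Fujiwara, BHJ}]\label{infinity}
If $\Gamma$ has no self-loops, then the following are equivalent:
\begin{itemize}
\item[$(i)$] $\bar h_\infty=0$,
\item[$(ii)$] $h_\infty=1$,
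\item[$(iii)$] $\sigma^{\ess}(\Delta)=\{1\}$.
\end{itemize}
\end{theo}

\begin{proof}
By Lemma \ref{Persson}, applied to $P$ and to $-P$, the norm
$\|P_{V\setminus K}\|$ tends to
$$r=\max\{|1-\lambda|:\lambda\in\sigma^{\ess}(\Delta)\}$$
as $K\uparrow V$. Taking $\Omega=V\setminus K$ in \eqref{chain} and
passing to the limit, we obtain
$$0\leq\bar h_\infty\leq1-h_\infty\leq r\leq2\sqrt{1-(1-\bar h_\infty)^2}.$$
So if one of the numbers $\bar h_\infty$, $1-h_\infty$ and $r$ vanishes,
then all three do. Finally, $r=0$ means that
$\sigma^{\ess}(\Delta)=\{1\}$.
\end{proof}

\begin{rem}
\begin{itemize}
\item[$(i)$] Theorem \ref{infinity} is Theorem 10.4 of \cite{BHJ}. With
or without self-loops, taking $\Omega=V\setminus K$ in \eqref{dualineq}
and using Lemma \ref{Persson} for $T=\Delta$ also gives Theorem 10.2 of
that paper:
$$2\bar h_\infty+h_\infty\leq\sup\sigma^{\ess}(\Delta)\leq
1+\sqrt{1-(1-\bar h_\infty)^2}.$$
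\item[$(ii)$] An example in \cite{BHJ} shows that Theorem
\ref{infinity} can fail in the presence of self-loops. Our proof shows
exactly what is missing. Let
$L(\Omega)=\sup_{x\in\Omega}\mu_{xx}/\mu(x)$. Testing $h$ on single
vertices gives $L(\Omega)\leq1-h(\Omega)$, and the terms with $x=y$ add
at most $L(\Omega)$ to the estimate in the proof of Lemma \ref{norm}.
Hence, on every graph,
$$\max\{\bar h(\Omega),L(\Omega)\}\leq1-h(\Omega)\leq\|P_\Omega\|
\leq L(\Omega)+2\sqrt{1-(1-\bar h(\Omega))^2}.$$
Passing to the limit as before, we see that Theorem \ref{infinity}
holds for all graphs if its first condition is replaced by the
requirement that $\bar h_\infty=0$ and $L(V\setminus K)\to0$ as
$K\uparrow V$.
\end{itemize}
\end{rem}

\begin{thebibliography}{BHJ14}

\bibitem[AL20]{AtayLiu}
F.~M. Atay and S.~Liu.
\newblock Cheeger constants, structural balance, and spectral clustering analysis for signed graphs.
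\newblock {\em Discrete Math.}, 343:111616, 2020.

\bibitem[AS08]{AlonSpencer}
N.~Alon and J.~H. Spencer.
\newblock {\em The probabilistic method}.
\newblock Wiley, third edition, 2008.

\bibitem[BHJ14]{BHJ}
F.~Bauer, B.~Hua, and J.~Jost.
\newblock The dual Cheeger constant and spectra of infinite graphs.
\newblock {\em Adv. Math.}, 251:147--194, 2014. arXiv:1207.3410.

\bibitem[BJ13]{BauerJost}
F.~Bauer and J.~Jost.
\newblock Bipartite and neighborhood graphs and the spectrum of the normalized graph Laplace operator.
\newblock {\em Comm. Anal. Geom.}, 21:787--845, 2013.

\bibitem[Cha00]{Charikar}
M.~Charikar.
\newblock Greedy approximation algorithms for finding dense components in a graph.
\newblock In {\em APPROX 2000}, Lecture Notes in Comput. Sci. 1913, pages 84--95. Springer, 2000.

\bibitem[DK88]{DodziukKarp}
J.~Dodziuk and L.~Karp.
\newblock Spectral and function theory for combinatorial Laplacians.
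\newblock {\em Contemp. Math.}, 73:25--40, 1988.

\bibitem[DM12]{DvorakMohar}
Z.~Dvo\v{r}\'ak and B.~Mohar.
\newblock Spectrally degenerate graphs: hereditary case.
\newblock {\em J. Combin. Theory Ser. B}, 102:1099--1109, 2012.

\bibitem[Dod84]{Dodziuk84}
J.~Dodziuk.
\newblock Difference equations, isoperimetric inequality and transience of certain random walks.
\newblock {\em Trans. Amer. Math. Soc.}, 284:787--794, 1984.

\bibitem[DR94]{DesaiRao}
M.~Desai and V.~Rao.
\newblock A characterization of the smallest eigenvalue of a graph.
\newblock {\em J. Graph Theory}, 18:181--194, 1994.

\bibitem[Fuj96]{Fujiwara}
K.~Fujiwara.
\newblock The Laplacian on rapidly branching trees.
\newblock {\em Duke Math. J.}, 83:191--202, 1996.

\bibitem[Hay06]{Hayes}
T.~P. Hayes.
\newblock A simple condition implying rapid mixing of single-site dynamics on spin systems.
\newblock In {\em Proc. 47th IEEE Symposium on Foundations of Computer Science}, pages 39--46, 2006.

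\bibitem[Kel10]{Keller}
M.~Keller.
\newblock The essential spectrum of the Laplacian on rapidly branching tessellations.
\newblock {\em Math. Ann.}, 346:51--66, 2010.

\bibitem[Kes59]{Kesten}
H.~Kesten.
\newblock Symmetric random walks on groups.
\newblock {\em Trans. Amer. Math. Soc.}, 92:336--354, 1959.

\bibitem[Liu15]{Liu}
S.~Liu.
\newblock Multi-way dual Cheeger constants and spectral bounds of graphs.
\newblock {\em Adv. Math.}, 268:306--338, 2015.

\bibitem[Mur22]{Muranova}
A.~Muranova.
\newblock Dual Cheeger constant for weighted graphs over ordered fields.
\newblock arXiv:2211.01654, 2022.

\bibitem[Per60]{Persson}
A.~Persson.
\newblock Bounds for the discrete part of the spectrum of a semi-bounded Schr\"odinger operator.
\newblock {\em Math. Scand.}, 8:143--153, 1960.

\bibitem[RS78]{ReedSimon}
M.~Reed and B.~Simon.
\newblock {\em Methods of modern mathematical physics IV: Analysis of operators}.
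\newblock Academic Press, 1978.

\bibitem[Tre12]{Trevisan}
L.~Trevisan.
\newblock Max cut and the smallest eigenvalue.
\newblock {\em SIAM J. Comput.}, 41:1769--1786, 2012.

\end{thebibliography}

\end{document}
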